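\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BH}{\mathbb H}\newcommand{\BV}{\mathbb V}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}\newcommand{\CJ}{\mathcal J}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RO}{\mathrm O}\newcommand{\St}{\mathrm{St}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\hf}{\tfrac12}\newcommand{\ab}{|\cdot|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted Descent without the Central Value Hypothesis]{Twisted Automorphic Descent without the Central Value Hypothesis}
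\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Xu and Zhang descend a symplectic cuspidal representation $\tau$ of $\GL_{2n}$ to an inner form of $\SO_{2n+1}$, using a character $\sigma$ of an anisotropic $\SO_2$ with $L(\frac12,\tau\times\sigma)\ne0$. We replace this hypothesis by the optimal one, $\varepsilon(\frac12,\tau\times\sigma)=1$. When the central value vanishes, the representation being descended is cuspidal instead of residual. More generally, we treat the Arthur parameters $(\tau,2)\boxplus(\theta,1)$ with $\tau$ and $\theta$ generic. With no assumption on central values, every cuspidal representation with parameter $\tau$ is a descent. For descent from quasi-split groups we identify the representation it comes from and prove a local-global principle.
\end{abstract}
\maketitle

\section{Introduction}

The automorphic descent of Ginzburg, Rallis and Soudry (\cite{GRS11}) recovers the generic cuspidal representation of $\SO_{2n+1}$ from its transfer $\tau$ to $\GL_{2n}$. The twisted descent of Jiang, Liu, Xu and Zhang (\cite[Theorem 1.2]{JLXZ}) reaches other members of the global Vogan packet. It was developed further by Jiang and Zhang (\cite{JZ20}), who also proved irreducibility, by Jiang, Liu and Xu (\cite{JLX20}), and for general spin groups by Yan (\cite{Y26}). These constructions take Fourier coefficients of a residual representation $\CE_{\tau\otimes\sigma}$. In the setting of \cite{JLXZ} it exists only if $L(\hf,\tau\times\sigma)\neq0$.

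If the central value vanishes and the root number is $1$, Arthur's multiplicity formula gives a cuspidal representation with the same local components, up to outer automorphisms. The non-vanishing proof of \cite{JLXZ} rests on a constant term, so it does not apply. The non-tempered Gan--Gross--Prasad conjecture (\cite[Conjecture 9.1]{GGP20}) nevertheless predicts a nonzero descent, because the central value cancels from its ratio of $L$-functions. This paper proves that prediction.

\subsection{Fourier coefficients and Arthur parameters}
Let $F$ be a number field with adele ring $\BA$, and let $\BH$ be the hyperbolic plane. A decomposition of quadratic spaces $W=\BH^\ell\oplus\langle a\rangle\oplus W'$ defines the Bessel coefficient of \emph{depth} $\ell$,
$$\varphi^{\psi_\ell}(g)=\int_{[N_\ell]}\varphi(ug)\psi_\ell^{-1}(u)\,du ,$$
of an automorphic form $\varphi$ on $\SO(W)$. It is attached to the partition $[(2\ell+1)1^{\dim W'}]$; see \cite[\S1.2]{JLXZ}. For a space $\Pi$ of smooth automorphic forms, $\CD_{W'}(\Pi)$ denotes the space of restrictions of these coefficients to $\SO(W')(\BA)$. We identify spaces of cusp forms having the same $L^2$-closure.

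Over a local field, $b(\xi,\xi')$ is the dimension of the space of Bessel functionals on $\xi\otimes\xi'$, whichever of the two groups is larger. For even orthogonal groups, $\Pi\sim\Pi'$ means that $\Pi_v$ and $\Pi'_v$ are conjugate under $\RO(W)(F_v)$ for every $v$. Such conjugation does not change $b$, and $\Pi^\vee\sim\Pi$.

Fix $n,m\ge1$ and isobaric sums
$$\tau=\boxplus_i\tau_i\ \text{ on }\GL_{2n}(\BA),\qquad \theta=\boxplus_j\theta_j\ \text{ on }\GL_{2m}(\BA).$$
The $\tau_i$ are distinct cuspidal representations of symplectic type, and the $\theta_j$ are distinct cuspidal representations of orthogonal type. Let $\eta$ be the central character of $\theta$, and put
$$\Psi=(\tau,2)\boxplus(\theta,1).$$
An automorphic representation \emph{has} a given Arthur parameter if the Satake parameters agree almost everywhere. Let $U$ be any quadratic space of dimension $2n+1$. Set
$$V=\BH^{n+m-1}\oplus\langle\beta\rangle\oplus U,$$
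where $\beta$ is chosen so that $V$ has discriminant character $\eta$.

We use the endoscopic classification of Arthur (\cite{A13}), and of Ishimoto (\cite{I24}) for non-split $\SO(U)$. Our results therefore depend, as theirs do, on the stabilization of the twisted trace formula. In particular, a cuspidal representation $\pi$ of $\SO(U)(\BA)$ with parameter $\tau$ has multiplicity one, and $\pi_v$ lies in the Vogan packet of $\tau_v$. If $\tau$ is cuspidal, every member of the global packet on $\SO(U)$ is cuspidal automorphic.

We also write $\tau_v,\theta_v$ for the local Langlands parameters. The member $\pi_v$ is labelled by signs $\chi_{\pi_v}(\rho)$, where $\rho$ runs over the distinct irreducible symplectic summands of $\tau_v$. For an even-dimensional orthogonal parameter $\phi$ of determinant $\eta_v$, put
$$\chi_\phi(\rho)=\varepsilon(\hf,\rho\otimes\phi)\,\eta_v(-1)^{\dim\rho/2}.$$

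\subsection{The twisted automorphic descent}
First consider the setting of \cite{JLXZ}. Let $V_0=\langle1,\delta\rangle$ be anisotropic, let $E=F(\sqrt{-\delta})$, and let $\sigma$ be an automorphic character of $\SO(V_0)(\BA)$. Take for $\theta$ the transfer of $\sigma$ to $\GL_2$, so that $m=1$ and $\eta=\eta_{E/F}$. Put
$$V=\BH^{2n}\oplus V_0,\qquad U_\alpha=\BH^{n-1}\oplus V_0\oplus\langle\alpha\rangle\quad(\alpha\in F^\times).$$
Let $J_{\tau\otimes\sigma}=\otimes_vJ_v$, where $J_v$ is the Langlands quotient of the representation induced from $\tau_v\ab^{1/2}\otimes\sigma_v$.

\begin{thm}\label{main}
Let $\tau$ be cuspidal of symplectic type and let $\sigma$ be arbitrary. The discrete spectrum of $\SO(V)$ contains an irreducible $\Pi\sim J_{\tau\otimes\sigma}$ if and only if $\varepsilon(\hf,\tau\times\sigma)=1$. For every such $\Pi$ the following hold.
\begin{enumerate}
\item If $L(\hf,\tau\times\sigma)\ne0$, then $\Pi=\CE_{\tau\otimes\sigma^{\pm1}}$. Otherwise $\Pi$ is cuspidal.
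\item The Bessel coefficients of $\Pi$ of depth greater than $n$ vanish.
\item The descent $\CD_{U_\alpha}(\Pi)$ is nonzero if and only if
\begin{equation}\label{alpha}
\eta_v(-\alpha)=\varepsilon(\hf,\tau_v\times\sigma_v)\,\eta_v(-1)^n\quad\text{for all }v.
\end{equation}
These $\alpha$ form one coset of $\mathrm{Nm}(E^\times)$.
\item For such $\alpha$ the descent is irreducible and cuspidal. At every place $v$ it has Langlands parameter $\tau_v$ and character $\chi_{\theta_v}$.
\item $\Pi$ has a nonzero Fourier coefficient attached to $[(2n+1)^2]$ if and only if every $\chi_{\theta_v}$ is trivial.
\end{enumerate}
\end{thm}

This follows from a result with no condition on root numbers or central values. Let $\St$ be the parameter of the Steinberg representation of $\mathrm{PGL}_2(F_v)$, or of the weight two discrete series if $v$ is real. For a sum $\nu\subset\tau_v$ of irreducible symplectic summands, put
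$$\phi_\nu=(\tau_v-\nu)\ab^{1/2}\oplus(\nu\otimes\St)\oplus\theta_v\oplus(\tau_v-\nu)\ab^{-1/2}.$$
Let $\nu(\pi_v)$ be the sum of the distinct $\rho$ with $\chi_{\pi_v}(\rho)\ne\chi_{\theta_v}(\rho)$. It is zero at complex places.

\begin{thm}\label{general}
Let $\tau$, $\theta$, $U$ and $V$ be as in \S1.1.
\begin{enumerate}
\item Let $\Pi$ be an irreducible subrepresentation of the discrete spectrum of $\SO(V)$ with parameter $\Psi$. Its Bessel coefficients of depth greater than $n+m-1$ vanish. The descent $\CD_U(\Pi)$ is either zero or irreducible cuspidal with parameter $\tau$.
\item Every irreducible cuspidal representation $\pi$ of $\SO(U)(\BA)$ with parameter $\tau$ equals $\CD_U(\Pi)$ for some such $\Pi$.
\item Suppose that $\SO(V)$ is quasi-split, and let $\pi$ be as in (2). For every $v$, the Arthur packet of $\Psi_v$ contains, up to $\sim$, exactly one $\Pi_v$ with $b(\Pi_v,\pi_v)\ne0$. Its Langlands parameter is $\phi_{\nu(\pi_v)}$. Up to $\sim$, the product $\otimes_v\Pi_v$ has a realization in the discrete spectrum whose descent is $\pi$.
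\end{enumerate}
\end{thm}

When $L(\hf,\tau\times\sigma)\ne0$, the assertions about the descent in Theorem \ref{main}(2)--(4) are known from \cite{JLXZ} and \cite{JZ20}. The new case is the cuspidal one.

There are two limitations. In Theorem \ref{general}(3) we take $\SO(V)$ quasi-split because the proof uses Arthur's packets for a non-generic parameter. Also, when the central value vanishes we do not extend Parts (5) and (6) of \cite[Theorem 1.2]{JLXZ} to non-generic descents. The Bessel period against $\sigma$, which gives those parts, then vanishes by \cite{JZ20}.

Section 2 proves vanishing and cuspidality. In Section 3 we go up from $\pi$ to a residual representation with parameter $(\tau,3)\boxplus(\theta,2)$, and descend twice. The central values divide all the relevant constant terms, so they can be removed, and this representation always exists. The idea of going up and then descending is due to Ginzburg, Jiang and Soudry (\cite{GJS12}), for symplectic and metaplectic groups. Non-special orbits are used to prove non-vanishing of descents in \cite{GRS11} and \cite{JLX20}.

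Section 4 identifies the two descents locally. As in \cite[\S7]{GGP20}, we reduce to the tempered Gross--Prasad conjecture through standard modules. The additional ingredient is Proposition \ref{packet}. Section 5 proves Theorem \ref{main}.

\section{On Vanishing and Cuspidality of Descents}

\subsection{Twisted Jacquet modules at unramified places}
We write $\times$ and $\rtimes$ for normalized induction, and $\mu[b]=\mu\circ\det_{\GL_b}$. Let $\CJ_\ell$ be the twisted Jacquet functor of depth $\ell$ for a fixed $a$. It is zero if the space does not contain $\BH^\ell\oplus\langle a\rangle$.

The highest Bernstein--Zelevinsky derivative of $\omega=\mu_1[b_1]\times\cdots\times\mu_d[b_d]$ has order $d$. Hence \cite[Theorem 5.1]{GRS11} specializes as follows.

\begin{prop}\label{leibniz}
Let $\xi$ be a smooth representation of a $p$-adic special orthogonal group, and suppose that $\CJ_j(\xi)=0$ for all $j>e$, where $e\ge0$. Then $\CJ_\ell(\omega\rtimes\xi)=0$ for $\ell>d+e$. The module $\CJ_{d+e}(\omega\rtimes\xi)$ has a finite filtration whose quotients are, up to outer conjugation,
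$$\mu_1[b_1-1]\times\cdots\times\mu_d[b_d-1]\rtimes\CJ_e(\xi).$$
\end{prop}

\begin{cor}\label{unram}
The following hold for irreducible automorphic representations.
\begin{enumerate}
\item If $\Pi$ has parameter $\Psi$, its Bessel coefficients of depth greater than $n+m-1$ vanish. For almost all $v$, $\CJ_{n+m-1}(\Pi_v)$ has finite length and its unramified subquotients have parameter $\tau_v$.
\item Let $R$ have parameter $(\tau',3)\boxplus(\tau'',1)\boxplus(\theta',2)$, where $\tau=\tau'\boxplus\tau''$ and $\theta'$ is a partial sum of $\theta$. Its Bessel coefficients of depth $\ell\ge n+m$ vanish unless $\theta'=\theta$ and $\ell=n+m$.
\item Let $R$ have parameter $(\tau,3)\boxplus(\theta,2)$, and let $\CD_{V'}(R)\neq0$ have depth $n+m$. Then $V'$ has discriminant character $\eta$. For almost all $v$, $\CJ_{n+m}(R_v)$ has finite length and its unramified subquotients have parameter $\Psi_v$.
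\end{enumerate}
\end{cor}

\begin{proof}
A nonzero Bessel coefficient gives a nonzero twisted Jacquet module at every finite place. Take $v$ where all data are unramified, and write $\tau_v=\oplus_{i=1}^n(\mu_i\oplus\mu_i^{-1})$.

For (1), $\Pi_v$ is a subquotient of $\mu_1[2]\times\cdots\times\mu_n[2]\rtimes\xi$, with $\xi$ a principal series of $\SO_{2m}$. Apply Proposition \ref{leibniz} with $e=m-1$.

For (2), choose $v$ at which the central characters of all $\theta_j$ are trivial. Then $R_v$ is a subquotient of $\omega\rtimes\xi$ with $d=n+\lfloor\frac12\dim\theta'_v\rfloor$, where $\xi$ is the trivial representation of $\SO_1$ or $\SO_3$. Take $e=0$.

For (3), suppose first that $\eta_v=1$, so that $\theta_v=\oplus_{j=1}^m(\lambda_j\oplus\lambda_j^{-1})$. Take $\omega=(\times_i\mu_i[3])\times(\times_j\lambda_j[2])$ and the trivial representation of $\SO_1$. The proposition shows that $V'_v$ is split and gives the stated parameter.

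If $\eta_v\ne1$, then $\theta_v=\oplus_{j<m}(\lambda_j\oplus\lambda_j^{-1})\oplus1\oplus\eta_v$. Use the corresponding $\omega$ with $n+m-1$ factors, and let $\xi$ be the unramified constituent of $\ab^{1/2}\times\eta_v\ab^{1/2}\rtimes1$ on $\SO_5$. It is a subquotient of both
$$\eta_v\ab^{1/2}\rtimes1_{\SO_3}\quad\text{and}\quad\ab^{1/2}\rtimes(\eta_v\circ\mathrm{sn}),$$
where $\mathrm{sn}$ is the spinor norm. By the proposition, $\CJ_j(\xi)=0$ for $j>1$, and $\CJ_1(\xi)$ is a subquotient of each of the characters $1$ and $\eta_v\circ\mathrm{sn}$ of $\SO_2$. These differ if $\SO_2$ is split. So $V'_v$ is not split and $\CJ_1(\xi)$ is the trivial character. Apply the proposition once more, with $e=1$.
\end{proof}

\subsection{Cuspidality}

\begin{prop}\label{cusp}
For $\Pi$ as in Theorem \ref{general}(1), the space $\CD_U(\Pi)$ is cuspidal, and its irreducible summands have parameter $\tau$.
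\end{prop}

\begin{proof}
Let $f\in\CD_U(\Pi)$. By Corollary \ref{unram}(1), for almost all $v$ it is a generalized eigenvector of the spherical Hecke algebra, with the eigenvalues of $\tau_v$. It remains to prove cuspidality.

Suppose that $f$ is not cuspidal. Choose a proper parabolic subgroup $P=MN$, minimal such that $f_P\ne0$. After translating $f$, there is a vector $\varphi$ in an irreducible cuspidal representation $\varrho$ of $M(\BA)$ for which
$$\Phi(a)=\int_{M(F)\backslash M(\BA)^1}f_P(ax)\overline{\varphi(x)}\,dx$$
is a nonzero function on $A_M\cong\BR^r$.

The spherical Hecke algebra of $M(F_v)$ is finite over that of $\SO(U)(F_v)$. So, for almost all $v$, the translates of $\Phi$ by $(\log q_v)\BZ^r$ span a finite-dimensional space. Two residue characteristics give a dense subgroup of $\BR^r$. Hence $\Phi$ is an exponential polynomial.

For any of its exponents, the corresponding twist of $\varrho$ induces to a representation with the Satake parameters of $\tau$. The orthogonal factor of $\varrho$ has a weak transfer. By the Jacquet--Shalika theorem, $\tau$ then contains two cuspidal summands dual to each other. This is impossible, since the $\tau_i$ are self-dual and distinct.
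\end{proof}

\section{Fourier Coefficients of an Auxiliary Residual Representation}

Fix a cuspidal representation $\pi$ of $\SO(U)(\BA)$ with parameter $\tau$. Put $k=2n+2m$ and $\BV=\BH^k\oplus U$.

\subsection{Removing the central values}
Let $E(\mathbf s,\mathbf t,f)$ be the Eisenstein series on $\SO(\BV)$ attached to
$$(\times_i\tau_i\ab^{s_i})\times(\times_j\theta_j\ab^{t_j})\rtimes\pi .$$
We work near the point $s_i=1$, $t_j=\hf$. Write $I=\otimes_vI_v$ for the induced representation at this point.

Let $\delta_1,\delta_2$ be unitary discrete series of general linear groups. Then $\delta_1\ab^s\times\delta_2$ is irreducible for $|\mathrm{Re}\,s|<1$, and its normalized intertwining operator is holomorphic for $\mathrm{Re}\,s>-1$ (\cite[I.6.3]{MW89}).

The representations $\tau_v,\theta_v,\pi_v$ are irreducible standard modules with exponents of absolute value less than $\hf$. The exponents of $I_v$ thus form three successive groups, lying in $(\hf,\frac32)$, $(0,1)$ and $(0,\hf)$. Any two in the wrong order differ by less than $1$, so the corresponding factors commute. It follows that:
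\begin{itemize}
\item $I_v$ is a standard module with the same tempered part as $\pi_v$. Likewise $\theta_v\ab^{-1/2}\times\tau_v\ab^{-1}$ is a standard module of $\GL_k$.
\item Every normalized operator $N_v(w)$ is holomorphic at our point, because its rank-one factors are.
\item Every $N_v(w)$ is nonzero there. Indeed, the longest one factors through it and is, up to isomorphisms, the operator defining the Langlands quotient.
\end{itemize}

\begin{prop}\label{res}
The function
\begin{equation}\label{defR}
\prod_j\frac{t_j-\frac12}{L(t_j,\theta_j\times\tau)}\cdot\Big(\prod_i(s_i-1)\,E(\mathbf s,\mathbf t,f)\Big)\Big|_{s_i=1}
\end{equation}
is holomorphic at $t_j=\hf$. Its values there form a nonzero irreducible square-integrable quotient $\CR$ of $I$. In each cuspidal component of its constant terms, every $\tau_i$ has exponent $-1$ and every $\theta_j$ has exponent $-\hf$. Its constant term along the parabolic subgroup with Levi factor $\GL_k\times\SO(U)$ has a nonzero Whittaker coefficient on $\GL_k$.
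\end{prop}

\begin{proof}
The cuspidal components of the constant terms of $E$ are $r(w)N(w)f$. Here $w$ is a signed permutation of the blocks, and $r(w)$ is the product of the normalizing factors of the positive roots made negative by $w$. Up to invertible holomorphic functions near our point, these factors are
$$\frac1{s_i-1},\qquad\frac{L(t_j,\theta_j\times\tau)}{t_j-\frac12},\qquad L(s_i-t_j,\tau_i\times\theta_j)$$
for the roots $s_i$, $t_j$ and $s_i-t_j$, and $1$ for all other roots. The poles come from $L(s_i,\tau_i\times\tau_i)$ and $L(2t_j,\theta_j,\Sym^2)$. Every $L$-function not displayed is evaluated at $0$ or at a real point $\ge1$, and is finite and nonzero there.

Only those $w$ which make every $s_i$ negative survive the residue in $\mathbf s$. Fix such a $w$ and an index $j$. Since $s_i=(s_i-t_j)+t_j$, either $w$ makes $t_j$ negative, or it makes $s_i-t_j$ negative for all $i$. In the second case $r(w)$ contains $L(1-t_j,\tau\times\theta_j)$, which is a unit times $L(t_j,\theta_j\times\tau)$ by the functional equation. In both cases the denominator of \eqref{defR} cancels.

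So all cuspidal components of \eqref{defR} are holomorphic, and hence so is \eqref{defR} (\cite[I.4.10]{MW95}). At $t_j=\hf$ only those $w$ survive which also make every $t_j$ negative. This gives the exponents, and square-integrability by Langlands' criterion. Being a semisimple quotient of $I$, the representation $\CR$ is irreducible or zero.

Let $w_1$ change all signs and reverse the order of the blocks. It makes no root $s_i-t_j$ negative, so its scalar coefficient in \eqref{defR} has a nonzero limit. The constant term along $\GL_k\times\SO(U)$ is therefore a nonzero multiple of the Eisenstein series on $\GL_k$ formed from $N(w_1)f$, with inducing data $\theta\ab^{-1/2}\times\tau\ab^{-1}$.

The Whittaker coefficient of that series is a finite product of local Jacquet integrals, divided by partial Rankin--Selberg $L$-values at $1$ and $\frac32$. These values are finite and nonzero. The Jacquet integral is nonzero on every nonzero subrepresentation of a standard module of $\GL_k$ (\cite{JS83}, \cite{J09}). Since $N_v(w_1)\ne0$ for all $v$, the coefficient is nonzero.
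\end{proof}

\subsection{The partition $[(k+1)(k-1)1^{2n+1}]$}
The next lemma is an orthogonal version of \cite[Lemma 2.6]{GRS03}.

\begin{lem}\label{compose}
Let $W=A\oplus W'$ with $\dim A=2\ell+1$. Let $f_1\in\mathfrak{so}(A)$ be regular nilpotent, and let $f_2\in\mathfrak{so}(W')$ be nilpotent with odd Jordan blocks of size at most $2\ell+1$. An automorphic representation $\Pi$ of $\SO(W)$ has a nonzero Fourier coefficient attached to $f_1+f_2$ if and only if $\CD_{W'}(\Pi)$ has one attached to $f_2$.
\end{lem}

\begin{proof}
Let $A_i$ and $W'_j$ be the spaces of weights $2i$ and $2j$ for neutral elements of $f_1$ and $f_2$, so that $|i|,|j|\le\ell$. Let $\mathfrak n_1,\mathfrak n_2$ be the parts of positive weight in $\mathfrak{so}(A),\mathfrak{so}(W')$. For $0<t<1$ put
$$\mathfrak n(t)=\mathfrak n_1\oplus\mathfrak n_2\oplus\bigoplus_{i+tj>1/2}A_i\wedge W'_j,$$
with the linear form defined by $f_1+f_2$. For $t$ near $0$ this gives the iterated coefficient. For $t$ near $1$ it gives the coefficient attached to $f_1+f_2$.

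The bracket of $A_i\wedge W_j'$ and $A_{i'}\wedge W'_{j'}$ has a component in $A_i\wedge A_{i'}$ if $j+j'=0$, and one in $W'_j\wedge W'_{j'}$ if $i+i'=0$. Suppose that $i+tj$ and $i'+tj'$ are both at least $\hf$. The second component has $j+j'\ge1/t>1$, so it lies in $\mathfrak n_2$ and is killed by the form. The first lies in $\mathfrak n_1$, and is killed by the form unless both inequalities are equalities.

Thus $\mathfrak n(t)$ is a Lie algebra and the form is a character of it. As $t$ passes a critical value, the spaces with $i+tj=\hf$ and $j<0$ are replaced by those with $i+tj=\hf$ and $j>0$. Both families normalize $\mathfrak n(t)$, fix its character, and are isotropic for the bracket followed by the form. They are paired perfectly by $(i,j)\leftrightarrow(1-i,-j)$; both indices are in range because $|tj|<\ell$. Root exchange (\cite[Corollary 7.1]{GRS11}) shows that non-vanishing is unchanged at each critical value.
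\end{proof}

\begin{prop}\label{twice}
The iterated descent $\CD_U(\CD_V(\CR))$ is nonzero.
\end{prop}

\begin{proof}
The last assertion of Proposition \ref{res} gives a nonzero degenerate Whittaker coefficient attached to a regular nilpotent element $f$ of $\mathfrak{gl}_k$. Its partition in $\mathfrak{so}(\BV)$ is $[k^21^{2n+1}]$. By \cite[Theorem C]{GGS17}, non-vanishing of a degenerate coefficient implies that of the ordinary Fourier coefficient attached to the same $f$.

Since $k$ is even, the reductive centralizer of $f$ contains an $\SL_2$ acting on $\BH^k$. The weight one subspace of $\mathfrak{so}(\BV)$ is a sum of $2n+1$ copies of its standard representation. This number is odd, so the Fourier--Jacobi coefficients attached to $f$ are genuine functions on the double cover of $\SL_2(\BA)$. The raising theorem of Jiang, Liu and Savin (\cite{JLS16}) then gives a nonzero nilpotent $f'\in\mathfrak{sl}_2(F)$ such that the coefficient of $\CR$ attached to $f+f'$ is nonzero.

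The element $f+f'$ kills $U$ and has Jordan blocks $k+1$ and $k-1$ on $\BH^k$. Let $V'\supset U$ be the orthogonal complement of the larger block. Lemma \ref{compose} gives $\CD_U(\CD_{V'}(\CR))\ne0$. By Corollary \ref{unram}(3), $V'$ has discriminant character $\eta$, so $V'\cong V$.
\end{proof}

\subsection{Square-integrability of the first descent}

\begin{prop}\label{exist}
There is an irreducible $\Pi$ in the discrete spectrum of $\SO(V)$, with parameter $\Psi$, such that $\CD_U(\Pi)\ne0$ and $b(I_v,\Pi_v)\ne0$ for all $v$.
\end{prop}

\begin{proof}
Let $\ell=n+m$, let $\varphi\in\CR$, and put $f=\varphi^{\psi_\ell}\in\CD_V(\CR)$. Let $X\subset V$ be totally isotropic of dimension $p$. Write $f_X$ and $\varphi_X$ for the constant terms along its stabilizers in $\SO(V)$ and $\SO(\BV)$. Let $e_1,\dots,e_\ell$ and the anisotropic vector $e_{\ell+1}$ define the Bessel character, and put $Y=\Hom(X,\langle e_1,\dots,e_\ell\rangle)\subset N_\ell$.

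The tower formula (\cite[Chapter 7]{GRS11}) is obtained by exchanging $\Hom(X,Fe_i)$ with $\Hom(Fe_{i+1},X)$, and then taking the mirabolic Fourier expansion along $\Hom(Fe_1,X)$. It reads
\begin{equation}\label{tower}
f_X(g)=\int_{Y(\BA)}(\varphi_X)^{\psi_\ell}(yg)\,dy+\cdots .
\end{equation}
The omitted terms are sums of integrals of coefficients $(\varphi_{X'})^{\psi_{\ell+j}}$ with $j\ge1$ and $\dim X'=p-j$.

By the exponents in Proposition \ref{res}, the restriction of $\varphi_{X'}$ to the orthogonal factor of the Levi subgroup is square-integrable. Its components have parameters as in Corollary \ref{unram}(2). So the omitted terms vanish, and only components with $\theta'=\theta$ contribute to the first term. On these, the positive center of $\GL(X)$ acts with normalized exponent $|\det|^{-1}$.

The square roots of the two modulus characters differ by $|\det|^{\ell+1/2}$, and the change of variable in $Y$ contributes $|\det|^{-\ell}$. Hence $f_X$ has normalized central exponent $|\det|^{-1/2}$ for every $X$. Every constant term of $f$ is therefore an eigenfunction of the relevant split center, with strictly negative exponent. Since $f$ has uniform moderate growth, Langlands' criterion (\cite[I.4.11]{MW95}, whose proof needs only these properties) shows that $f$ is square-integrable. The same applies to its derivatives.

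By Corollary \ref{unram}(3), $f$ is finite under almost all spherical Hecke algebras. These have no eigenvectors in the continuous spectrum. So $f$ lies in the part of the discrete spectrum with parameter $\Psi$. By Sobolev's lemma its spectral expansion converges locally uniformly.

Proposition \ref{twice} now gives an irreducible $\Pi$, not orthogonal to $\CD_V(\CR)$, with $\CD_U(\Pi)\ne0$. The inner product gives a nonzero Bessel functional on $I\otimes\Pi^\vee$, which is continuous by the closed graph theorem.
\end{proof}

\section{Relations with the Local Langlands Parameters}

\subsection{Bessel functionals on standard modules}
We use two known local results.

\begin{thm}\label{GP}
Consider a relevant pair of special orthogonal groups over $F_v$.
\begin{enumerate}
\item If $\xi,\xi'$ are standard modules with tempered parts $T,T'$, then $b(\xi,\xi')\le b(T,T')$.
\item A pair of tempered Vogan packets contains, up to $\sim$, exactly one relevant pair $(T,T')$ with $b(T,T')\ne0$. If $\phi$ is the parameter on the even orthogonal group, the member on the odd orthogonal group has character $\chi_\phi$.
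\end{enumerate}
\end{thm}

Part (1) is due to M\oe glin and Waldspurger (\cite[\S1.3]{MW12}), and to Chen (\cite{C1}, \cite{C2}) at archimedean places. They apply it to generic packets, but the proof uses the ordering and positivity of the exponents, not irreducibility. Part (2) is due to Waldspurger (\cite{W12}); see \cite{CL} and \cite{C1} for archimedean places.

A summand $\phi'\oplus\phi'^\vee$ of $\phi$ does not affect $\chi_\phi$. We obtain:

\begin{cor}\label{char}
Let $\Pi_v$ be an irreducible representation of $\SO(V)(F_v)$ with Langlands parameter $\phi$, and let $\pi_v$ be a representation of $\SO(U)(F_v)$ in the packet of $\tau_v$. Suppose that $b(\Pi_v,\pi_v)\neq0$ or $b(I_v,\Pi_v)\ne0$. Then $\chi_{\pi_v}=\chi_\phi$, and $\Pi_v$ is determined up to $\sim$ by $\phi$ and $\pi_v$.
\end{cor}

\subsection{Langlands parameters in the Arthur packet}

\begin{prop}\label{packet}
Suppose that $\SO(V)$ is quasi-split at $v$. Every member of the Arthur packet of $\Psi_v$ has Langlands parameter $\phi_\nu$ for some \emph{multiplicity-free} sum $\nu$ of irreducible symplectic summands of $\tau_v$.
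\end{prop}

\begin{proof}
We drop the subscript $v$. The members of the packet are irreducibly induced from those for the good parity part of $\Psi$ (\cite{M11}, \cite{MR}; see also \cite{GI19}), and irreducible induction adds Langlands parameters. So we may assume that all irreducible summands of $\tau$ are symplectic and all those of $\theta$ are orthogonal. At a complex place this leaves a tempered parameter, and there is nothing to prove. Let $\Pi$ be a member of the packet.

\smallskip\noindent\emph{Finite places.}
We work with the full orthogonal group. Fix a unitary supercuspidal representation $\mu$ of a general linear group. Let $t_a$ and $u_a$ be the multiplicities of $\mu\boxtimes S_a$ in $\tau$ and $\theta$. Write $\Delta[y,z]$ for the essentially square-integrable subrepresentation of $\mu\ab^y\times\mu\ab^{y-1}\times\cdots\times\mu\ab^z$.

Call $(x_1,\dots,x_j)$ a \emph{word} of a representation if a Jacquet module of it has a subquotient $\mu\ab^{x_1}\otimes\cdots\otimes\mu\ab^{x_j}\otimes\xi$. Every word of $\Pi$ is a word of the representation of $\GL$ attached to $\Psi$. Indeed, Jacquet modules commute with ordinary and twisted endoscopic transfer (\cite{X17}). A word absent on $\GL$ is therefore absent from every endoscopic character sum of the packet, and so from each member, by Fourier inversion on the component group.

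It follows that each word of $\Pi$ is a shuffle of initial parts of the following rows, in which the entries decrease by $1$.
\begin{itemize}
\item Each $\mu\boxtimes S_a$ in $\tau$ gives a first row $(\frac a2-1,\dots,-\frac a2)$ and a second row $(\frac a2,\dots,1-\frac a2)$. The second cannot start before the first.
\item Each $\mu\boxtimes S_a$ in $\theta$ gives the row $(\frac{a-1}2,\dots,-\frac{a-1}2)$.
\end{itemize}
An initial part $(y',\dots,z)$ of a row has $y'+z\ge-1$, with equality only for a complete first row.

Write the Langlands classification as $\Pi\hookrightarrow\Delta[y_1,z_1]\times\cdots\times\Delta[y_r,z_r]\rtimes T$. Here $T$ is tempered, the supercuspidal data may vary, and $y_1+z_1\le\cdots\le y_r+z_r<0$. By \cite{M09}, the parameter of $\Pi$ has the same infinitesimal character as $\Psi$, so the $y_i+z_i$ are integers. In the word $(y_1,\dots,z_1)$, the last letter ends an initial part of a row starting at some $y'\le y_1$. Thus every $y_i+z_i$ equals $-1$, and
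$$\Pi\hookrightarrow\tau^+\ab^{-1/2}\rtimes T$$
with $\tau^+$ tempered.

The factors of $\tau^+$ commute. Put all copies of $\Delta[\frac a2-1,-\frac a2]$ first. In the resulting word, each letter $-\frac a2$ ends a complete first row of length $a$. So there are at most $t_a$ copies, and $\tau^+\subset\tau$. Put $\nu=\tau-\tau^+$. The infinitesimal character forces $T$ to have parameter $\nu\otimes S_2\oplus\theta$. Thus $\Pi$ has parameter $\phi_\nu$.

Let $c_a$ be the multiplicity of $\mu\boxtimes S_a$ in $\nu$, and suppose that $c_a\ge1$. Put $x=a/2$ and $\Delta=\Delta[x,-x]$. Let $d(\cdot)$ be the greatest length of a word $(x,\dots,x)$. The list of rows gives
\begin{equation}\label{upper}
d(\Pi)\le t_{a+2}+u_{a+1}.
\end{equation}

The parameter of $\Delta$ occurs in that of $T$ with multiplicity
$$q=c_a+c_{a+2}+u_{a+1}=2h+q_1,\qquad q_1\in\{1,2\}.$$
Since $q_1>0$, we have $T=\Delta^{\times h}\rtimes T_1$ with $T_1$ tempered. Let $\Pi_1$ be the Langlands subrepresentation of $\tau^+\ab^{-1/2}\rtimes T_1$. Its parameter is of Arthur type, so it is unitary (\cite[Proposition 7.4.1]{A13}). Hence $\Delta^{\times h}\rtimes\Pi_1$ is semisimple. As $\Delta$ commutes with $\tau^+\ab^{-1/2}$, it embeds in $\tau^+\ab^{-1/2}\rtimes T$, whose socle is $\Pi$. Therefore $\Pi=\Delta^{\times h}\rtimes\Pi_1$, and the geometric lemma gives $d(\Pi)=2h+d(\Pi_1)$.

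Moreover, $\Pi_1$ embeds in a representation induced from the irreducible product
$$\Delta[x,-x-1]^{\times(t_{a+2}-c_{a+2})}\times\Delta^{\times(q_1-1)}$$
and a representation of a smaller orthogonal group. So $d(\Pi_1)\ge t_{a+2}-c_{a+2}+q_1-1$. Altogether,
$$d(\Pi)\ge t_{a+2}+u_{a+1}+c_a-1 .$$
Comparison with \eqref{upper} gives $c_a\le1$.

\smallskip\noindent\emph{Real places.}
By \cite{AAM}, Arthur's packet agrees up to $\sim$ with the packet of \cite{ABV}, which is defined as follows. Let $\phi$ be the parameter $\phi_\nu$ with $\nu=0$. Write $\phi(z)=z^\lambda\bar z^{\lambda'}$ for $z\in\BC^\times$, and put $y=\exp(\pi i\lambda)\phi(j)$. In good parity $\lambda$ is integral. Let $K$ be the centralizer of $y$ in the dual group $\widehat G$, and let $P$ be the parabolic subgroup defined by $\lambda$. Then $K$-orbits on $\widehat G/P$ give Langlands parameters, and the base point gives $\phi$. The packet consists of the representations whose simple equivariant perverse sheaf has the conormal bundle of the base orbit in its characteristic variety.

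The element $y$ interchanges the $\lambda$-weight and the $\lambda'$-weight. So the normal space $\CN$ to the base orbit is the $(-1)$-eigenspace of $y$ in the part of $\widehat{\mathfrak g}$ where both weights are negative. The two weights are integers whose sum is at least $-2$, so both equal $-1$. If $\tau=\oplus_\rho t_\rho\,\rho$, this gives
$$\CN\cong(\wedge^2\tau)^{W_\BR}=\bigoplus_\rho\Sym^2\BC^{t_\rho}.$$
The map $X\mapsto\exp(X)P$ is equivariant for $\prod_\rho\GL_{t_\rho}(\BC)\subset K\cap P$. The scalars contract $\CN$ to $0$, so this map is transverse to all $K$-orbits.

A point $X$ of ranks $(c_\rho)$ gives the parameter $\phi_\nu$ with $\nu=\oplus_\rho c_\rho\,\rho$. To see this, diagonalize $X$. Each nonzero entry acts on the second factor of a summand $\rho\otimes(\ab^{1/2}\oplus\ab^{-1/2})$. It moves the base point of the flag variety of $\SL_2(\BC)$ into the open orbit, whose parameter is $\St$.

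Consequently $\Pi$ has some parameter $\phi_\nu$. Its sheaf restricts on $\CN$, up to shift, to a sum of external products of simple equivariant perverse sheaves attached to the strata of rank $c_\rho$. The microlocal condition says that, for some summand, the Fourier transform of every factor has full support.

The stabilizer of a nondegenerate quadratic form has two components. Hence exactly two simple $\GL_t$-equivariant perverse sheaves on $\Sym^2\BC^t$ have a Fourier transform of full support. One is supported at $0$. The other is a summand of the direct image of the constant sheaf under the finite map $x\mapsto x^2$ from $\BC^t$, since a nondegenerate quadratic form has a nonzero vanishing cycle. It is attached to the stratum of rank one. Thus $c_\rho\le1$.
\end{proof}

\begin{lem}\label{sign}
If $\rho$ has multiplicity $c_\rho$ in $\nu$, then $\chi_{\phi_\nu}(\rho)=(-1)^{c_\rho}\chi_{\theta_v}(\rho)$.
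\end{lem}

\begin{proof}
We must show, for irreducible symplectic $\rho,\rho'$, that $\varepsilon(\hf,\rho\otimes\rho'\otimes\St)=-1$ exactly when $\rho\cong\rho'$.

At a finite place put $Z=\rho\otimes\rho'$. Then $Z\otimes S_2$ has the same underlying Weil representation as $Z\ab^{1/2}\oplus Z\ab^{-1/2}$, which has root number $1$. The two monodromy corrections differ by a factor $-1$ for each trivial summand of $Z$, and by nothing else.

At a real place let $D_a$ be induced from $(z/\bar z)^a$. Then $D_{a'}\otimes\St=D_{a'+1/2}\oplus D_{a'-1/2}$. For positive $a\in\hf+\BZ$ and an integer $b\ge0$, the root number of $D_a\otimes D_b$ is $-1$ exactly when $b>a$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
For Part (1), vanishing and cuspidality are Corollary \ref{unram}(1) and Proposition \ref{cusp}. Any irreducible summand $\pi'$ of $\CD_U(\Pi)$ has $b(\Pi_v,\pi'_v)\ne0$ for all $v$. By Corollary \ref{char}, $\pi'_v$ is determined by $\Pi_v$. Multiplicity one for $\SO(U)$ gives irreducibility.

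For Part (2), take $\Pi$ from Proposition \ref{exist} and put $\pi'=\CD_U(\Pi)$. Both $b(I_v,\Pi_v)$ and $b(\Pi_v,\pi'_v)$ are nonzero. Corollary \ref{char} gives $\chi_{\pi_v}=\chi_{\pi'_v}$ for all $v$. Hence $\pi'=\pi$.

For Part (3), the representation just constructed has its local components in the Arthur packets, and $b(\Pi_v,\pi_v)\ne0$. Let $\Pi'_v$ be any member with $b(\Pi'_v,\pi_v)\ne0$. By Proposition \ref{packet}, its parameter is $\phi_\nu$ with $\nu$ multiplicity-free. Corollary \ref{char} and Lemma \ref{sign} give $\nu=\nu(\pi_v)$. Corollary \ref{char} then gives $\Pi'_v\sim\Pi_v$. \qed

\section{Explicit Theory for the Case of $m=1$}

We now prove Theorem \ref{main}, with the notation of \S1.2.

\subsection{The discrete spectrum}
Up to $\sim$, the representation $J_v$ is the only member of its $L$-packet on $\SO(V)$. It occurs once in the Arthur packet of $\Psi_v$, with trivial character (\cite[Proposition 7.4.1]{A13}). The global component group of $\Psi$ has order two, and Arthur's sign character sends its generator to $\varepsilon(\hf,\tau\times\sigma)$.

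Let $\mathcal A$ be the sum of all irreducible $\Pi\sim J_{\tau\otimes\sigma}$ in the discrete spectrum. By \cite[Theorem 1.5.2]{A13}, $\mathcal A=0$ if the root number is $-1$. If the root number is $1$, then $\mathcal A$ has length one when $\sigma^2=1$, and length two otherwise. This proves the first assertion of the theorem. Assume from now on that the root number is $1$.

If $\sigma^2\ne1$, choose an unramified place $v$, split in $E$, with $\sigma_v^2\neq1$. The Satake parameter of $J_v$ has no eigenvalue $\pm1$, so $J_v$ is not isomorphic to its outer conjugate. The two summands of $\mathcal A$ are therefore non-isomorphic, and they are interchanged by $\RO(V)(F)$.

The element of $\RO(V)(F)$ acting by $-1$ on $U_\alpha$ and by $1$ on its complement has determinant $-1$. It fixes the Bessel character and commutes with $\SO(U_\alpha)$. So in all cases the irreducible subrepresentations of $\mathcal A$ have the same descent.

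A non-cuspidal discrete representation with parameter $\Psi$ has cuspidal support $\tau\ab^{1/2}\otimes\sigma^{\pm1}$, so it is spanned by residues of the corresponding Eisenstein series. These residues are nonzero exactly when $L(\hf,\tau\times\sigma)\ne0$ (\cite[Proposition 1.1]{JLXZ}), and then $\CE_{\tau\otimes\sigma^{\pm1}}$ exhaust $\mathcal A$. This proves Part (1). Part (2) is contained in Theorem \ref{general}(1).

\subsection{Parts (3), (4) and (5) of Theorem \ref{main}}
Let $\pi_v$ be the member of the Vogan packet of $\tau_v$ with character $\chi_{\theta_v}$. Apply Theorem \ref{GP}(2) to $\theta_v$ and the tempered part of $\tau_v$. It shows that $\pi_v$ is a representation of $\SO(U_{\alpha_v})$ for some $\alpha_v\in F_v^\times$. This group is split exactly when $\eta_v(-\alpha_v)=1$. It is also split exactly when $\chi_{\theta_v}$ is trivial on the center of the dual group. Hence $\alpha_v$ is characterized, modulo local norms, by \eqref{alpha}.

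The product over $v$ of the right sides of \eqref{alpha} is $\varepsilon(\hf,\tau\times\sigma)=1$. By class field theory, the solutions $\alpha\in F^\times$ of \eqref{alpha} form one coset of $\mathrm{Nm}(E^\times)$.

Suppose that $\CD_{U_\alpha}(\Pi)\ne0$. By Theorem \ref{general}(1) and Corollary \ref{char}, it is irreducible cuspidal with local components $\pi_v$. So \eqref{alpha} holds.

Conversely, suppose that \eqref{alpha} holds. Since $\tau$ is cuspidal, $\pi=\otimes_v\pi_v$ is a cuspidal automorphic representation of $\SO(U_\alpha)(\BA)$. We have $\nu(\pi_v)=0$ for all $v$. By Theorem \ref{general}(3), $\pi$ is the descent of some irreducible subrepresentation of $\mathcal A$, and hence of each of them. This proves Parts (3) and (4).

By Lemma \ref{compose}, $\Pi$ has a nonzero coefficient attached to $[(2n+1)^2]$ if and only if some $\CD_{U_\alpha}(\Pi)$ is globally generic. In that case every $\pi_v$ is generic, so every $\chi_{\theta_v}$ is trivial. Conversely, if all these characters are trivial, multiplicity one identifies $\pi$ with the globally generic representation constructed in \cite{GRS11}. This proves Part (5). \qed

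\end{document}
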